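\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,a4wide}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cN}{\mathcal N}
\newcommand{\cW}{\mathcal W}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Vortex rings with swirl]{Vortex Rings with Swirl in 3 dimensional Euler Flows: range of speeds and uniqueness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the steady vortex rings with swirl of unit circulation in the two-parameter model of Turkington and of Cao, Wan and Zhan, in which the core has size $\beta$. In a cylinder, for small $\beta$ and every speed $c$ with $|c|\le\eps_0/\beta$, there is exactly one ring up to translation. No symmetry, concentration or energy condition is assumed. The same holds in the whole space for $1\le c\le\eps_0/\beta$. The order $1/\beta$ is optimal: there is no ring for $|c|\ge C_0/\beta$, and uniqueness fails for some speeds in between. Outside a ball we obtain existence for $1\le c\le\eps_0/\beta$, and uniqueness among thin rings at logarithmic speeds. We also determine the core profile, the speed law and the distance to the wall.
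\end{abstract}

\maketitle

\section{Introduction}

A steady ideal fluid with velocity $\mathbf v$ and pressure $P$ satisfies
\begin{equation}\label{euler}
(\mathbf v\cdot\nabla)\mathbf v=-\nabla P,\qquad \nabla\cdot\mathbf v=0 .
\end{equation}
We consider axisymmetric fields
\[
\mathbf v=\frac1r\big(-\psi_z\,\mathbf e_r+\xi\,\mathbf e_\theta+\psi_r\,\mathbf e_z\big).
\]
If the swirl $\xi$ and the Bernoulli function $B=P+|\mathbf v|^2/2$ are functions of the stream function $\psi$, then \eqref{euler} reduces to the Bragg--Hawthorne equation
\[
\mathcal L\psi:=-\frac1r\operatorname{div}\Big(\frac{\nabla\psi}r\Big)=-B'(\psi)+\frac{\xi(\psi)\xi'(\psi)}{r^2}.
\]
This paper concerns the classical choice
\begin{equation}\label{model}
\xi=\psi_+/\beta,\qquad B=-\alpha\psi_+/\beta,\qquad \alpha\ge0,\ \beta>0 .
\end{equation}

For \eqref{model} there is an explicit spherical vortex, due to Hicks \cite{H} and Moffatt \cite{M}; its uniqueness was proved by Fraenkel \cite{F92}. Turkington \cite{T} obtained rings by a variational method. Cao, Wan and Zhan \cite{CWZ} constructed, for small $\beta$, rings of circulation one and prescribed speed $W\log(1/\beta)$. They treated a cylinder of radius $d$ when $W>1/(4\pi d)$, the exterior of a ball of radius $d$ when $0<W<1/(6\pi d)$, and the whole space when $W>0$. Their cores have diameter $O(\beta)$, and weak limits of the rescaled vorticity are radially nonincreasing. Cao and Zhan \cite{CZ} extended the construction in the whole space to general $B$ and $\xi$, and named even local uniqueness as an open problem. Other rings with swirl were found by Abe \cite{Abe} and by Radu and Stevenson \cite{RS}.

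More is known without swirl. Rings that approach a wall were constructed in \cite{DV,CWZ0}. Uniqueness among rings that are assumed to be thin was proved in \cite{CQYZZ,CLQZZ}. The closest result to ours is that of Qin and Zhan \cite{QZ}. For uniform potential vorticity in the whole space, they show that every centered solution of large flux is thin, and that it is unique.

Here we remove the thresholds on $W$ in \cite{CWZ}, and in fact reach speeds of the optimal order $1/\beta$. In the cylinder and in the whole space we prove uniqueness among \emph{all} solutions. We also show that uniqueness does not extend to every speed.

The construction is a Lyapunov--Schmidt reduction, in the spirit of \cite{CPY,CQYZZ}, about the Bessel profile known from the plasma problem \cite{CF}. The main work is to show that an arbitrary solution is a single thin ring, rather than a sheet, a layer along the boundary or a collection of cores. Long layers are excluded by a stability and blow-up argument of the kind used in \cite[Section 2.2]{QZ}. The other configurations are excluded by one Pohozaev identity, centered at a weighted barycenter of the vorticity so that all its terms have a sign.

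Section 2 contains the statements. In Section 3 we construct thin rings in all three domains. Section 4 treats the cylinder and the whole space, Section 5 the exterior of a ball, and Section 6 speeds of order $1/\beta$.

\section{Main results}

We write $x=(r,z)$, $\Pi=\{r>0\}$, $L=\log(1/\beta)$ and $s_\pm=\max\{\pm s,0\}$. Integrals over subsets of $\Pi$ are taken with respect to $dr\,dz$. Unless we say otherwise, the constants in $C$, $O(\cdot)$ and $\lesssim$ depend only on $\alpha$ and the domain.

\begin{definition}
The domain $D$ is one of the following, where $d>0$:
\[
\text{(a) }\{0<r<d\},\qquad \text{(b) }\{x\in\Pi:|x|>d\},\qquad \text{(c) }\Pi .
\]
Its wall is $\Gamma=\partial D\cap\Pi$, and $\delta(x)=\operatorname{dist}(x,\partial D)$. We put $q=r^2/2$ in cases (a) and (c), and $q=\frac12r^2(1-d^3/|x|^3)$ in case (b).
\end{definition}

Let $K$ and $K_0$ be the Dirichlet Green's functions of $-\operatorname{div}(r^{-1}\nabla)$ in $D$ and in $\Pi$. Put $H=K_0-K$ and $h(x)=H(x,x)$.

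\begin{definition}
A \emph{ring of speed $c\in\R$} is a bounded function $\omega$ with compact support in $D$ such that, for some $\mu\in\R$,
\begin{equation}\label{ring}
\omega=\frac{\psi_+}{\beta^2r}+\frac{\alpha r}{\beta}\chi_{\{\psi>0\}},\qquad
\psi=u-cq-\mu,\qquad u=\int_DK(\cdot,x')\omega(x')\,dx',\qquad \int_D\omega=1 .
\end{equation}
Its core is $\Omega=\{\psi>0\}$ and its center is $\int x\,\omega$.
\end{definition}

With $\zeta=\omega/r$ and $c=WL$, this is the problem of \cite{CWZ}. A ring gives a solution $\mathbf v\in W^{1,p}_{\rm loc}$ of \eqref{euler}, for all $p<\infty$, that is tangent to the wall and tends to $-c\,\mathbf e_z$ at infinity.

Let $j_0\approx2.405$ be the first zero of the Bessel function $J_0$, and set
\[
V(y)=\frac{J_0(|y|)}{2\pi j_0J_1(j_0)}\quad(|y|\le j_0),\qquad V(y)=\frac1{2\pi}\log\frac{j_0}{|y|}\quad(|y|\ge j_0).
\]
Then $-\Delta V=V_+$ in $\R^2$, $\int V_+=1$ and $\int V_+^2=1/(4\pi)$.

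Our first result concerns the cylinder and the whole space.

\begin{theorem}\label{thm1}
Let $D$ be of type (a) or (c), and let $\alpha\ge0$. There are $\eps_0,C_0>0$ such that the following holds for $0<\beta\le\eps_0$, for all $c\in\R$ in case (a), and for all $c\ge1$ in case (c).
\begin{itemize}
\item[(i)] If $\beta|c|\le\eps_0$, there is exactly one ring of speed $c$, up to translation in $z$. If $\beta|c|\ge C_0$, there is none.
\item[(ii)] Let $\beta|c|\le\eps_0$, and place the center of the ring at $X=(R,0)$. Put $\delta=\delta(X)$ and
\begin{equation}\label{eta}
\eta=\frac\beta\delta\log\frac\delta\beta+\beta|c|+\alpha\beta R .
\end{equation}
Then $\eta\to0$ as $\beta+\beta|c|\to0$, the ring is even in $z$, $\Omega\subset B_{3\beta}(X)$, and
\[
\big\|R^{-1}\psi(X+\beta\,\cdot)-V\big\|_{C^1(B_3)}\le C\eta .
\]
In particular, $(\partial\Omega-X)/\beta$ is $O(\eta)$-close in $C^1$ to the circle of radius $j_0$.
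\item[(iii)] The speed and the flux constant of this ring satisfy
\begin{align}
c\,q_r(X)&=\frac1{4\pi}\Big(\log\frac{8R}{j_0\beta}-1\Big)-\frac12h_r(X)+O\Big(\frac{\eta R}\delta\Big),\label{speed}\\
\mu&=\frac R{2\pi}\Big(\log\frac{8R}{j_0\beta}-2\Big)-h(X)-cq(X)+O(\eta R).\notag
\end{align}
\end{itemize}
\end{theorem}

The second result concerns the exterior of a ball.

\begin{theorem}\label{thm2}
Let $D$ be of type (b), and let $\alpha\ge0$. There is no ring with $c\le0$. There is $\eps_0>0$ such that, for $1\le c\le\eps_0/\beta$, a ring with properties (ii) and (iii) of Theorem \ref{thm1} exists. If $W>0$ and $A\ge6$ are fixed, $c=WL$ and $\beta$ is small enough, it is the only ring with $\operatorname{diam}\Omega\le A\beta$.
\end{theorem}

\begin{corollary}\label{cor}
Let $c=WL$, where $W\in\R$ in case (a) and $W>0$ otherwise, and let $\beta\to0$. In the ranges of $W$ treated in \cite{CWZ}, $R=r_*+O(1/L)$, where $4\pi Wq_r(r_*,0)=1$. In the remaining ranges,
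\begin{align*}
\text{(a)}\quad d-R&\sim\frac{d}{(1-4\pi Wd)L}\ \text{ if }W<\frac1{4\pi d},& d-R&\sim\frac d{L^{1/2}}\ \text{ if }W=\frac1{4\pi d};\\
\text{(b)}\quad R-d&\sim\frac{d}{(6\pi Wd-1)L}\ \text{ if }W>\frac1{6\pi d},& R-d&\sim\frac d{L^{1/3}}\ \text{ if }W=\frac1{6\pi d}.
\end{align*}
\end{corollary}

\begin{remark}
By uniqueness, the solutions of \cite[Theorems 2.4, 2.6 and 2.8]{CWZ} are the rings above, so their limiting profile is $V_+$ up to normalization. In the whole space $h=0$, and \eqref{speed} is the classical speed formula for a thin ring with swirl (see \cite{S}), evaluated for the profile $V$. The term $h_r$ is the correction due to the wall.
\end{remark}

One might hope for uniqueness at every speed. Our last result shows that this is false. Let $a\approx4.493$ be the first positive zero of $J_{3/2}$, and put
\[
\kappa_0=3a\Big(1+\frac1{|\sin a|}\int_0^a\frac{\sin s}s\,ds\Big)\approx36.3 .
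\]

\begin{theorem}\label{thm3}
There is an absolute constant $\sigma_1>1/\kappa_0$ with the following property. Let $D$ be of type (a) or (c), $\alpha\ge0$ and $0<\sigma<\sigma_1$. For all sufficiently small $\beta$ there is a ring of speed $\sigma/\beta$. If $\sigma>1/\kappa_0$, there are two that are not translates of each other.
\end{theorem}

\begin{remark}
We do not determine the exact end points of the range of speeds. Outside a ball we do not claim uniqueness without the bound on the diameter.
\end{remark}

\section{Construction of Thin Vortex Rings}

We begin with the Green's function. Put
\[
U=u/\sqrt r,\qquad \varrho=\sqrt r\,\omega,\qquad G(x,x')=K(x,x')/\sqrt{rr'} .
\]
Then $(-\Delta+\frac3{4r^2})U=\varrho$, and $G$ is the Green's function of this operator. In $\Pi$ it equals $g(|x-x'|/\sqrt{rr'})$, where
\[
g(s)=\frac1{2\pi}\int_0^\pi\frac{\cos\theta\,d\theta}{(s^2+2-2\cos\theta)^{1/2}} .
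\]
In case (b) one subtracts the same expression with $x'$ replaced by $d^2x'/|x'|^2$. It is classical (see \cite{F70}) that $g$ is positive and decreasing, that $g+s|g'|=O(s^{-3})$ at infinity, and that near $0$
\begin{equation}\label{g}
2\pi g(s)=g_1(s^2)\log(8/s)-2g_2(s^2),\qquad g_i\text{ smooth},\quad g_i(0)=1 .
\end{equation}

\begin{lemma}\label{green}
Let $X=(R,Z)\in D$ and $\delta=\delta(X)$.
\begin{itemize}
\item[(i)] We have $0<K(x,x')\lesssim r\log(1+r/|x-x'|)$. In cases (a) and (c),
\[
K(x,x')\lesssim r\log\big(1+\delta(x)/|x-x'|\big),
\]
and $K(x,x')\ge r/C_N$ whenever $|x-x'|\le N\min\{\delta(x),\delta(x')\}$.
\item[(ii)] We have $h(X)=\frac R{2\pi}\log\frac R\delta+O(R)$. For $x,x'\in B_{\delta/2}(X)$ and $k\ge1$,
\[
|\nabla^kH|\le C_kR\delta^{-k},\qquad G(x,x')=\frac1{2\pi}\log\frac\delta{|x-x'|}+O(1).
\]
\item[(iii)] If $Z=0$ and $\delta/R\to0$, then $h_r\sim\pm R/(2\pi\delta)$ and $h_{rr}\sim R/(2\pi\delta^2)$. The sign is $+$ in case (a) and $-$ in case (b).
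\end{itemize}
\end{lemma}

\begin{proof}
The function $H$ is annihilated by $\mathcal L$ in each variable. If $\delta\gtrsim R$, then $0\le H\le K_0\lesssim R$ on $\partial B_{0.9\delta}(X)\times B_{0.8\delta}(X)$. The maximum principle, interior estimates and \eqref{g} give (ii).

If $\delta/R\to0$, then $G(X+\delta y,X+\delta y')$ tends to the Green's function of $-\Delta$ in a half-plane. In case (b) this follows from the explicit formula, and in case (a) by comparison with a half-plane and a half-disc. By \eqref{g},
\[
\frac1RH(X+\delta y,X+\delta y')-\frac1{2\pi}\Big(\log\frac{8R}\delta-2\Big)\to\frac1{2\pi}\log\frac1{|y-\bar y'|}
\]
off the diagonal, where $\bar y'$ is the mirror image of $y'$. By the maximum principle and interior estimates, the convergence holds with all derivatives and also on the diagonal. This proves (ii) and (iii).

For the first bound in (i) use $K\le K_0$, with $g(s)\lesssim\log(1+1/s)$ if $r'\le2r$ and $g(s)\lesssim s^{-3}$ otherwise. In case (a), $G$ is at most the Green's function of $-\Delta$ in $\{r<d\}$, which gives the second bound for $r\ge d/2$. The lower bound follows from (ii) and Harnack's inequality.
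\end{proof}

The next lemma estimates the wall integral $\cB=\frac12\int_\Gamma|\nabla U|^2$.

\begin{lemma}\label{wall}
Consider a sequence of points $x_0=(r_0,z_0)\in\Gamma$ and lengths $l$ with $l/r_0\to0$. Let $(ly_1,ly_2)$ be the inward normal and tangential components of $x-x_0$. There are functions $0\le\varphi\le1$ on $D$, converging locally uniformly in $y$ to $(1+y_1)/((1+y_1)^2+y_2^2)$, such that every ring satisfies
\[
l\,\cB\ge\frac1\pi\Big(\int\varrho\,\varphi\Big)^2 .
\]
\end{lemma}

\begin{proof}
Let $s$ be the arclength on $\Gamma$ from $x_0$. Let $\varphi$ be the bounded solution of $(-\Delta+\frac3{4r^2})\varphi=0$ whose boundary values are $(1+s^2/l^2)^{-1}$, cut off smoothly at $|s|\approx r_0/2$, and zero elsewhere. The convergence follows from boundary estimates and the uniqueness of bounded harmonic extensions in a half-plane. Now $\int\varrho\varphi=\int_\Gamma\varphi|\nabla U|$ and $\int_\Gamma\varphi^2\le\pi l/2$. Apply the Cauchy--Schwarz inequality.
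\end{proof}

In the rest of this section $M$ is a large constant, and $\eps_0$ is small depending on $M$. We assume $\beta\le\eps_0$ and $\beta|c|\le\eps_0$, and also $c\ge1$ in cases (b) and (c). A point $X=(R,Z)$ is \emph{admissible} if $\delta=\delta(X)\ge M\beta$ and $R\le\beta^{-1/2}$. At admissible points the number $\eta$ in \eqref{eta} is as small as we wish.

By \eqref{g} and Lemma \ref{green}, for $y,y'\in B_3$,
\begin{gather}
\frac1RK(X+\beta y,X+\beta y')=\frac1{2\pi}\log\frac{j_0}{|y-y'|}+k(X)+e_X(y,y'),\label{kernel}\\
k(X)=\frac1{2\pi}\Big(\log\frac{8R}{j_0\beta}-2\Big)-\frac{h(X)}R .\notag
\end{gather}
Here $e_X=e^{(1)}\log|y-y'|+e^{(2)}$. The functions $e^{(i)}$ are $O(\eta)$, and remain so after any fixed number of applications of $\nabla_y$, $\nabla_{y'}$ and $\delta\nabla_X$. The same is true of
\[
\hat q(y)=cR^{-1}\big(q(X+\beta y)-q(X)\big).
\]
Let $\cN$ and $\mathcal E$ be the integral operators on $B_3$ with kernels $\frac1{2\pi}\log\frac{j_0}{|y-y'|}$ and $e_X$. Note that $V=\cN V_+$. For a function $v$ on $B_3$ put
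\[
f=f[v]=\vartheta^{-1}v_++\alpha\beta R\,\vartheta\,\chi_{\{v>0\}},\qquad \vartheta=1+\beta y_1/R .
\]
We look for $v$ and an affine function $p$ such that
\begin{equation}\label{aux}
v=\cN f+\mathcal Ef-\hat q+p\ \text{ in }B_3,\qquad \int f=1,\qquad\int yf=0 .
\end{equation}
A ring with center $X$ and core in $B_{3\beta}(X)$ gives a solution with $p$ constant, through
\begin{equation}\label{dict}
\psi(X+\beta y)=Rv(y),\qquad \omega(X+\beta y)=\beta^{-2}f(y),\qquad \mu=Rk(X)-cq(X)-Rp .
\end{equation}

\begin{lemma}\label{contraction}
There is $\rho_0>0$ such that, for admissible $X$, problem \eqref{aux} has exactly one solution $(v_X,p_X)$ with $\|v_X-V\|_{W^{1,\infty}}\le\rho_0$. It satisfies $\|v_X-V\|_{C^1}+\|p_X\|_{C^1}\lesssim\eta$. The maps $X\mapsto v_X\in C^0$ and $X\mapsto f[v_X]\in L^1$ have local Lipschitz constants $O(\eta/\delta)$.
\end{lemma}

\begin{proof}
Put $\chi=\chi_{B_{j_0}}$, $w=v-V$ and $n=f-\chi v$. Then \eqref{aux} reads
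\[
\mathcal M(w,p):=\Big(w-\cN(\chi w)-p,\ \int\chi w\,(1,y)\Big)=\Big(\cN n+\mathcal Ef-\hat q,\ -\int n\,(1,y)\Big).
\]
The operator $\mathcal M$ is Fredholm of index zero, for $w\in C^0$ as well as for $w\in C^1$. Suppose that $\mathcal M(w,p)=0$. In $B_{j_0}$, the $j$th angular mode of $w$ is a multiple of $J_j(|y|)$. For $j=0,1$ it vanishes because of the moment conditions. For $j\ge2$ it matches a multiple of $|y|^{-j}$ in $C^1$ at $|y|=j_0$, and it vanishes because $j_0J_j'(j_0)+jJ_j(j_0)=j_0J_{j-1}(j_0)\ne0$. Thus $\chi w=0$, and then $w=p=0$. Hence $\mathcal M$ is invertible.

We apply the contraction principle, in the uniform norm, on the set $\|w\|_{W^{1,\infty}}\le\rho_0$. The function $v_+-\chi v$ is bounded by $|w|$ and supported in $\{|V|\le\|w\|_\infty\}$. Hence $\|n\|_{L^4}\lesssim\eta+\|w\|_\infty^{5/4}$, and the right side above has the same bound in $C^1\times\R^3$. So the set is mapped into itself.

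Let $v_1,v_2$ be two elements, and put $\epsilon=\|v_1-v_2\|_\infty$. Apart from the term with $\alpha$, the difference of the two functions $n$ is $O((\rho_0^{1/2}+\eta)\epsilon)$ in $L^2$. The sets $\{v_i>0\}$ are bounded by polar graphs near $|y|=j_0$ whose radii differ by $O(\epsilon)$. Since the logarithm is integrable in the angle, the integral of $1+|\log|y-y'||$ over their symmetric difference is $O(\epsilon)$. Thus the contraction constant is $O(\rho_0^{1/2}+\eta)$.

Finally, for fixed $v$ the right side has $X$-derivative $O(\eta/\delta)$. This gives the Lipschitz bounds.
\end{proof}

\begin{lemma}\label{reduced}
Let $\mathbf F(X)=-(R/\beta)\nabla p_X$ and $\cW(X)=\frac12Rk(X)-cq(X)$. Then $\mathbf F=\nabla\cW+\mathbf E$, where $\mathbf E=O(\eta R/\delta)$ has local Lipschitz constant $O(\eta R/\delta^2)$. The second components $F_2$ and $E_2$ are odd in $Z$.
\end{lemma}

\begin{proof}
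Define $\omega$ by \eqref{dict} and $u$ by \eqref{ring}. Then $\nabla v=(\beta/R)\nabla(u-cq)+\nabla p$. Multiply by $(R/\beta)f$ and integrate. Since $f$ is the $v$-derivative of $v_+^2/(2\vartheta)+\alpha\beta R\vartheta v_+$,
\[
\frac R\beta\int f\nabla v=\mathbf e_r\int\Big(\frac{v_+^2}{2\vartheta^2}-\alpha\beta Rv_+\Big).
\]
By the symmetry of $K$,
\[
\int\omega\nabla u=\frac12\iint\nabla_X\big[K(X+\beta y,X+\beta y')\big]f(y)f(y').
\]
Inserting \eqref{kernel}, we find
\begin{multline*}
\mathbf E=\mathbf e_r\Big[\frac12\int f\cN f-\int\Big(\frac{v_+^2}{2\vartheta^2}-\alpha\beta Rv_+\Big)\Big]
+\frac12\iint\nabla_X(Re_X)f(y)f(y')\\-c\int\big(\nabla q(X+\beta y)-\nabla q(X)\big)f .
\end{multline*}
The bracket is $O(\eta)$ because $\int V_+\cN V_+=\int V_+^2$. Both estimates now follow from Lemma \ref{contraction} and the bounds on $e_X$. The parity follows by reflection and uniqueness.
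\end{proof}

\begin{proposition}\label{exist}
There is exactly one admissible point $X=(R,0)$ with $\mathbf F(X)=0$. It yields a ring with $\mu\ge R$ and with properties (ii) and (iii) of Theorem \ref{thm1}.
\end{proposition}

\begin{proof}
On $Z=0$ we have $F_2=0$ and
\[
F_1=T-cq_r+E_1,\qquad T(R)=\frac1{4\pi}\Big(\log\frac{8R}{j_0\beta}-1\Big)-\frac12h_r .
\]
There $R\le q_r\le\frac32R$ and $\delta/R\le q_{rr}\le1$. Fix a small $\delta_1>0$, independent of $M$, and use Lemma \ref{green}. If $\delta\le\delta_1R$, then $T'\le-R/(8\pi\delta^2)$ and $T\ge-R/\delta$. If $\delta\ge\delta_1R$, then $|T'|\lesssim1/R$ and $T\ge\frac1{4\pi}\log M-C$. In both cases $-(T/q_r)'\gtrsim\delta^{-2}$. The local Lipschitz constant of $E_1/q_r$ is $O(\eta\delta^{-2})$. Hence $F_1/q_r$ is strictly decreasing on the interval of admissible $R$.

At an end point with $\delta=M\beta$ we have $|T|\gtrsim R/\delta$, while $|cq_r|+|E_1|\lesssim(\eps_0M+\eta)R/\delta$. So $F_1$ has the sign of $T$. It is positive at the left end point, and negative at the right end point in case (a). In cases (b) and (c), $F_1<0$ at $R=\beta^{-1/2}$ because $c\ge1$. Thus there is exactly one zero. Since $M$ can be taken arbitrarily large by decreasing $\eps_0$, we also obtain $\eta\to0$.

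At the zero, $p_X$ is constant. Define $\omega$ and $\mu$ by \eqref{dict}, and put $Q=\mu+cq$ and $\ell=\log(\delta/\beta)$. Then $\psi=u-Q$ satisfies \eqref{dict} in $B_{3\beta}(X)$, and $Q(X)=\frac{R\ell}{2\pi}+O(R)$. We claim that $Q\ge R$ in $D$.

Let $c\ge0$, and write $cq(X)=(q/q_r)(T+E_1)$. In cases (a) and (c), $q/q_r=R/2$ and $T+E_1\le\frac\ell{4\pi}+C$; near the wall this uses the sign of $h_r$. In case (b), $q/q_r\le\min\{R/2,\delta\}$ and $T+E_1\le\frac\ell{4\pi}+CR/\delta$. In all cases $Q\ge\mu\ge\frac{3R\ell}{8\pi}-CR\ge R$.

If $c<0$, we are in case (a) with $\delta=d-R\le\delta_1R$ and $|c|\lesssim1/\delta$. Then $Q\ge Q|_{r=d}\ge Q(X)-C\ge R$. This proves the claim.

Now $\psi$ is negative on $\partial B_{3\beta}(X)$, on $\partial D$ and at infinity. By the maximum principle, $\psi<0$ outside $B_{3\beta}(X)$. Hence $\omega$ is a ring. Its properties follow from Lemmas \ref{contraction} and \ref{reduced}.
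\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
For $R\approx1$ and $\delta\gtrsim1/L$ we have
\[
4\pi F_1(R,0)=L(1-4\pi Wq_r)-2\pi h_r+O(1).
\]
Away from the wall, $h_r=O(1)$ and $q_{rr}\gtrsim1$, so $F_1$ changes sign between the radii $r_*\pm C/L$. Near the wall, $2\pi h_r\sim\pm d/\delta$. Moreover $q_r=d-\delta$ in case (a), and $q_r=\frac32d(1+\delta^2/d^2+O(\delta^3))$ in case (b). Hence $F_1$ changes sign between $1-\eps$ and $1+\eps$ times the stated value of $\delta$, for every fixed $\eps\in(0,1)$. The zero is unique, so the result follows.
\end{proof}

\section{Vortex Rings in a Cylinder and in the Whole Space}

In this section $D$ is of type (a) or (c), $\beta$ is small, and $\omega$ is an arbitrary ring. In case (c) we assume $c\ge1$, put $d=\infty$ and omit all terms containing $\cB$. We write $\omega=\omega_1+\omega_2$ for the two terms in \eqref{ring}, and call $\int_S\omega$ the mass of a set $S$. Put
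\[
Q=\mu+cq,\qquad m=\max\psi/r .
\]
Since the core is relatively compact, $Q\ge0$ on $\partial D$. Hence $\mu\ge0$ and $Q\ge\mu(1-r^2/d^2)$, and in case (a) also $c_-d^2\le2\mu$.

We shall use the following consequence of the bathtub principle and Jensen's inequality. If $0\le f\le\Lambda$ and $\int f=\kappa>0$, then
\begin{equation}\label{bath}
\int\log\Big(1+\frac l{|x-x'|}\Big)f(x')\,dx'\le\kappa\log\big(1+Cl\sqrt{\Lambda/\kappa}\big).
\end{equation}

\begin{lemma}\label{basic}
We have $r\lesssim L$ on $\Omega$, $m\lesssim1$, $\omega\lesssim\beta^{-2}$, and
\begin{equation}\label{ub}
\frac{\psi_+(x)}r\lesssim\int_{B_\beta(x)}\omega+\alpha\beta L,\qquad u(x)\lesssim r\log\Big(1+\frac{\delta(x)}\beta\Big).
\end{equation}
The same holds in case (b) for $c\ge1$, with $r$ in place of $\delta(x)$.
\end{lemma}

\begin{proof}
As a function on $\R^3$, $w=\psi_+/r$ satisfies $-\Delta w\le\beta^{-2}w+\alpha r/\beta$. Every circle about the axis meets a ball of radius $\beta$ in an arc of length $O(\beta)$. The local maximum estimate therefore gives
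\[
w(x)\lesssim\int_{B_\beta(x)}\omega+\alpha\beta(r+\beta).
\]
Let $r_1=\sup_\Omega r$. Then $\omega\lesssim\beta^{-2}(1+\alpha\beta r_1)$. In cases (b) and (c) we have $q\le u$ on $\Omega$, so Lemma \ref{green}(i) and \eqref{bath} give $r_1\lesssim L+\log(2+r_1)$. Hence $r_1\lesssim L$. The other bounds follow, using Lemma \ref{green}(i) and \eqref{bath} once more.
\end{proof}

The next lemma uses moving planes, as in \cite{AF}, and the potential argument of \cite{CL}.

\begin{lemma}\label{sym}
(i) After a translation, $\psi$ is even in $z$ and $\psi_z<0$ for $z>0$.

(ii) Let $-\Delta v=v_+$ in $\R^2$, $\sup v<\infty$ and $0<\kappa=\int v_+<\infty$. Then $v$ is a translate of $\kappa V$.
\end{lemma}

\begin{proof}
(i) Put $w_s=u(r,2s-z)-u(r,z)$ for $z>s$. Call $s$ good if $w_s\ge0$ on $\overline\Omega\cap\{z>s\}$. For good $s$ we have $\omega(r,2s-z)\ge\omega(r,z)$ in all of $D\cap\{z>s\}$. By the maximum principle and Hopf's lemma, either $w_s\equiv0$, or $w_s>0$ and $u_z<0$ on $\{z=s\}$. In the second case all nearby values are good, because $\overline\Omega$ is compact in $D$ and $u\in C^1$. The good values form a closed set that contains all large $s$ and no very negative $s$. Let $[s_0,\infty)$ be its unbounded component. Then $w_{s_0}\equiv0$. This cannot happen for a second value of $s$, since $\Omega$ is bounded.

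(ii) Put $\tilde v(y)=\frac1{2\pi}\int\log\frac{1+|y'|}{|y-y'|}v_+(y')\,dy'$. Since $v_+\in L^1\cap L^\infty$, we have $\tilde v/\log|y|\to-\kappa/(2\pi)$ at infinity. The harmonic function $v-\tilde v$ is bounded above by $C\log(2+|y|)$, so it is constant. Thus $v_+$ has compact support, and the argument of (i) applies in every direction. Hence $v$ is radially decreasing about a point, and the radial equation identifies it.
\end{proof}

From now on the ring is even in $z$. We next control its vertical extent.

\begin{lemma}\label{decay}
We have $\psi_+\le Cm\,r\,e^{-|z|/(C\beta)}$. If $\alpha>0$, then $|z|\lesssim\beta L$ on $\Omega$.
\end{lemma}

\begin{proof}
Let $p(z)=\max_r\psi_+(r,z)/r$, a Lipschitz function. If $z>0$ and $p(z)>0$, let $x=(r,z)$ realize the maximum, and define $s>0$ by
\[
s^{-2}=\beta^{-2}+\frac{\alpha r}{\beta p(z)}+\delta(x)^{-2}.
\]
We claim that, for some $N$,
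\begin{equation}\label{claim}
Ns|\psi_z(x)|\ge\psi(x)\qquad\text{if }\beta\le1/N\text{ and }z\ge N\beta .
\end{equation}
Given this, $p'\le-p/(Ns)$ almost everywhere in that range, and $s\le\beta$ gives the exponential decay. If $\alpha>0$, then $\delta(x)\le r$ gives $s^{-1}\gtrsim(\beta p)^{-1/3}$, so $-(p^{1/3})'\gtrsim\beta^{-1/3}$. Since $p\le\beta^2$ at a height $O(\beta L)$, it vanishes within a further distance $O(\beta)$.

\emph{Blow-up.} If \eqref{claim} fails, there is a sequence of rings and points with $\beta\to0$, $z/\beta\to\infty$ and $s\psi_z(x)/\psi(x)\to0$. Put $v_n(y)=\psi(x+sy)/\psi(x)$ and $\vartheta=1+sy_1/r$. Then
\[
-\operatorname{div}(\vartheta^{-1}\nabla v_n)=\theta_1\vartheta^{-1}(v_n)_++\theta_2\vartheta\chi_{\{v_n>0\}},\qquad \theta_1+\theta_2+\frac{s^2}{\delta(x)^2}=1,
\]
where $\theta_1=s^2/\beta^2$ and $\theta_2\ge0$. Also $v_n(0)=1$, and $v_n\le\vartheta$ for $y_2\ge0$. Along a subsequence, $\theta_1$ and $\theta_2$ converge. The rescaled sets $D\cap\{z>0\}$ converge to the plane or to a half-plane containing $B_1$.

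The function $\phi_n=-\partial_2v_n$ is positive and satisfies
\begin{equation}\label{phi}
-\operatorname{div}(\vartheta^{-1}\nabla\phi_n)=\theta_1\vartheta^{-1}\chi_{\{v_n>0\}}\phi_n+\theta_2\frac{\vartheta\phi_n}{|\nabla v_n|}\,\mathcal H^1|_{\{v_n=0\}}\ge0 .
\end{equation}
Since $\phi_n(0)\to0$, the weak Harnack inequality gives $\phi_n\to0$ in $L^1_{\rm loc}$. So $(v_n)_+$ is bounded in $L^1_{\rm loc}$, and then locally uniformly by the local maximum estimate. By Harnack's inequality and interior estimates, a subsequence converges in $C^1_{\rm loc}$ to a function $v$ of $y_1$ alone.

Let $I=(b_0,b)$ be the component of $\{v>0\}$ containing the base point. As variable $y$ we take the distance from the boundary of the limiting half-plane, if there is one, and $y_1$ otherwise. Put $k=1$ if that boundary is the axis, and $k=0$ in the other cases. Then
\[
-(y^{-k}v')'=\theta_1y^{-k}v+\gamma y^k\ \text{ on }I,\qquad v\le Cy^k,
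\]
where $\gamma$ is a positive multiple of $\theta_2$. In a half-plane we have $v\le Cy$ near $y=0$. At the wall this follows from a barrier, since $(v_n)_+$ vanishes there and is at most $\vartheta$ for $y_2\ge0$.

If $\theta_1=\gamma=0$, the limit domain is a half-plane, and $v=A_0+A_1y^{1+k}$ with $A_0\le0<A_1$. This contradicts $v\le Cy^k$. So $\theta_1+\gamma>0$. Then $y^{-k}v'$ is strictly decreasing on $I$ and cannot remain nonnegative. Hence $b<\infty$ and $v'(b)<0$. In the plane $b_0$ is finite for the same reason, and we translate it to $0$. In all cases $b_0\ge0$ and $v(b_0+)=0$.

\emph{Instability of the limit.} Test \eqref{phi} with $\varphi^2/\phi_n$, complete the square, and pass to the limit. The zero sets converge in $C^1$ near $y=b$. Using a long cutoff in $y_2$, we obtain
\begin{equation}\label{stab}
\int y^{-k}\varphi'^2-\theta_1\int_Iy^{-k}\varphi^2-\frac{\gamma b^k\varphi(b)^2}{|v'(b)|}\ge0
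\end{equation}
for all compactly supported Lipschitz functions $\varphi(y)$. Put $\tau=(1+k)v-yv'$. Then $\tau(b_0+)\le0$, $\tau(b)=b|v'(b)|$, and on $I$
\[
y^{-k}\tau'=\theta_1y^{1-k}v+\gamma y^{1+k}>0,\qquad (y^{-k}\tau')'=\theta_1y^{-k}(2v-\tau)+(1+k)\gamma y^k .
\]
Take $\varphi=0$ to the left of $I$, $\varphi=\tau_+$ on $I$, and $\varphi=\tau(b)$ to the right. This is allowed by approximation, since $\varphi=O(y^{1+k})$ at $0$ and a slow cutoff at infinity costs arbitrarily little. After an integration by parts the terms at $b$ cancel, and the left side of \eqref{stab} equals
\[
-\int_I\big(2\theta_1y^{-k}v+(1+k)\gamma y^k\big)\tau_+<0 .
\]
This contradiction proves \eqref{claim}.
\end{proof}

Thus $\omega_1\lesssim m\beta^{-2}e^{-|z|/(C\beta)}$, while $\omega_2\lesssim L/\beta$ is supported in $|z|\lesssim\beta L$. Integration gives, for fixed $N$ and $\beta\to0$,
\begin{gather}
\int_{\{|z|\ge\delta(x)\}\cup\{\delta(x)\le N\beta\}}\omega\le C_Nm+o(1),\label{z1}\\
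\int_{J\times\{|z|\ge l\}}\omega\to0\qquad\text{if }l/\beta\to\infty\text{ and }J\text{ is an interval with }|J|\le Nl.\label{z2}
\end{gather}

We come to the Pohozaev identity. Put
\[
\cA=\frac34\int\frac{U^2}{r^3},\qquad \mathcal I=\int\Big(\omega_1+\frac72\omega_2\Big)\psi,\qquad \bar r=\int r\omega,\qquad t=\frac{\int r\varrho}{\int\varrho}.
\]
H\"older's inequality gives $\bar r\le t$.

\begin{lemma}\label{poh}
There is an absolute constant $c_1>0$ such that
\begin{gather}
d\,\cB+\frac34c\int r^2\omega=\frac\mu2+\mathcal I,\label{P0}\\
\cA+\frac\mu{2t}\le\cB+\frac34c\,\bar r,\label{P1}\\
t\cA+(d-t)\cB+c_1\int\omega\,\frac Qr\,\frac{(r-t)^2}{r+t}\le\mathcal I\le\frac72mt .\label{key}
\end{gather}
\end{lemma}

\begin{proof}
Let $Y=(r-s,z)$ with $s\in\R$. We have $U=O(r^{3/2})$ at the axis and $U=O(|x|^{-3/2})$ at infinity, with the corresponding gradient bounds. Also $\operatorname{div}(Y/r^2)=2s/r^3$. Multiplying the equation for $U$ by $Y\cdot\nabla U$ gives
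\begin{equation}\label{rellich}
-\int\varrho\,Y\cdot\nabla U=s\cA+(d-s)\cB .
\end{equation}
Put $\Phi(r)=Q/\sqrt r$ and $\Psi=U-\Phi$. Then $\varrho$ is the $\Psi$-derivative of $\Psi_+^2/(2\beta^2)+\alpha r^{3/2}\Psi_+/\beta$. Integrating $\varrho\,Y\cdot\nabla\Psi$ by parts, we obtain
\[
s\cA+(d-s)\cB+\int\varrho\,(r-s)\Phi'=\mathcal I-\frac{3s}2\int\frac{\omega_2\psi}r,\qquad \sqrt r\,\Phi'=\frac34cr-\frac\mu{2r}.
\]
The choice $s=0$ is \eqref{P0}. The coefficient of $s$ gives \eqref{P1}, because $\int\omega/r\ge1/\bar r\ge1/t$.

For $s=t$ we may replace $\Phi'(r)$ by $\Phi'(r)-\Phi'(t)$. Now $\Phi''=\frac34r^{-5/2}Q\ge0$. Let $J$ be the part of $[r/2,2r]$ between $r$ and $t$. Then $|J|\gtrsim r|r-t|/(r+t)$. The mean of $Q$ over $J$ is $\gtrsim Q(r)$, since $Q$ is nonnegative and affine in the square of the radius. Hence
\[
\sqrt r\,(r-t)\big(\Phi'(r)-\Phi'(t)\big)\gtrsim\frac{Q(r)}r\,\frac{(r-t)^2}{r+t},
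\]
and \eqref{key} follows.
\end{proof}

In the next four lemmas we consider an arbitrary sequence of rings with $\beta\to0$ and $\beta c\to0$. We pass to subsequences freely, and constants may depend on the sequence.

\begin{lemma}\label{nonvan}
We have $m\gtrsim1$.
\end{lemma}

\begin{proof}
Suppose that $m\to0$. By \eqref{key},
\begin{equation}\label{small}
\cA+\int_{\{r\notin[t/2,2t]\}}\omega\,\frac Qr\lesssim m .
\end{equation}
In case (a) fix $d'<d$ and put $r_j=2^{-j}d'$ for $j\ge0$. In case (c) put $d'=\infty$ and $r_j=2^{-j}$ for $j\in\mathbb Z$. Consider the rectangles $S_j=[r_j/2,r_j]\times[-r_j,r_j]$ with $r_j\ge N\beta$, and let $\kappa_j$ be their masses. By Lemma \ref{green}(i), $u\gtrsim r_j\kappa_j$ on $S_j$. In particular $\kappa_j^2\lesssim\cA\lesssim m$.

For a fixed large $N$, the first Dirichlet eigenvalue of $r^2\mathcal L$ in $S_j$ is less than $\beta^{-2}$. Since $r^2\mathcal L\psi\ge\beta^{-2}\psi$ in $\Omega$, the rectangle contains a point outside $\Omega$. There $u\le Q$, so
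\[
\kappa_j\lesssim a_j:=\mu/r_j+c_+r_j .
\]
Moreover $Q/r\gtrsim a_j$ on $S_j$.

The rectangles with $a_j\le\sqrt m$ have total mass $O(\sqrt m)$, by summing two geometric series. Those with $a_j>\sqrt m$ that miss $\{t/2\le r\le2t\}$ have total mass $O(\sqrt m)$, by \eqref{small}. At most five rectangles remain. Together with \eqref{z1}, this shows that the mass of $\{r<d'\}$ tends to zero. In case (c) this is absurd.

In case (a), $d'$ was arbitrary, so $l:=d-t\to0$. By Markov's inequality, at least half of $\int\varrho$ comes from $\{d-r\le2l\}$. By \eqref{z1}, all but $o(1)$ of this part lies in $\{|z|\le2l\}$. Lemma \ref{wall} gives $l\cB\gtrsim1$, contrary to \eqref{key}.
\end{proof}

A \emph{peak} is a sequence of points $x_n=(r_n,0)$, along any subsequence, with $\psi(x_n)\gtrsim r_n$. By \eqref{ub}, $r_n\gtrsim\beta$ and $B_\beta(x_n)$ has mass $\gtrsim1$. The peak is \emph{interior} if $\delta(x_n)/\beta\to\infty$. In the next three lemmas, $X=(R,0)$ is a maximum point of $\psi/r$, $\delta=\delta(X)$ and $\ell=\log(\delta/\beta)$. By Lemma \ref{nonvan}, $X$ is a peak.

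\begin{lemma}\label{peaks}
Along a subsequence all peaks are interior, $R/t\to1$, and
\begin{equation}\label{Qlow}
Q(x)\gtrsim(t+r)\ell+r\,\frac{\delta(x)}\delta\quad\text{in }D,\qquad \int\omega\,\Big|\frac rt-1\Big|\to0 .
\end{equation}
\end{lemma}

\begin{proof}
\emph{No peak has $d-r_n=O(\beta)$.} Otherwise Lemma \ref{wall} gives $\cB\gtrsim1/\beta$. But $Q(x_n)\le u(x_n)\lesssim1$, so $\mu\lesssim1+|c|$. Then \eqref{P0} gives $\cB\lesssim1+|c|=o(1/\beta)$.

\emph{There is an interior peak.} Suppose not. Then for each $\eps>0$ there is $N$ such that eventually $\psi\le\eps r$ on $\{r\ge N\beta\}$. Hence $\mathcal I\le C_\eps\beta+\frac72\eps\bar r$ and $R\approx\beta$. From $Q(X)\le u(X)$ we get $\mu\lesssim\beta$. Now \eqref{P0} gives
\[
d\,\cB+\tfrac34c_+\bar r^2\le C_\eps\beta+\tfrac72\eps\bar r .
\]
Since $\beta c\to0$ and $\eps$ is arbitrary, $\cB\to0$ and $c_+\bar r\to0$. By \eqref{P1}, $\cA\to0$. On the other hand $\omega\lesssim\beta^{-2}$, so the set $B_\beta(X)\cap\{r\ge\beta/C\}$ has mass $\gtrsim1$ for large $C$. On this set $u\gtrsim\beta$ by Lemma \ref{green}(i). Thus $\cA\gtrsim1$, a contradiction.

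\emph{All peaks are interior.} Let $x_n$ be an interior peak, and put $\ell_n=\log(\delta(x_n)/\beta)$. By Lemma \ref{green}(ii), $Q\ge u-Cr\gtrsim r\ell_n$ on $B_\beta(x_n)$. So \eqref{key} forces $r_n/t\to1$. Then \eqref{P0} gives $c_+t^2\lesssim\mu+t$, whence $Q(x_n)\lesssim\mu+t$ and $\mu\gtrsim t\ell_n$. In particular $\mu/\beta\to\infty$ along this subsequence, which excludes peaks with $r_n=O(\beta)$. Applying the same reasoning to $X$, we obtain
\[
R/t\to1,\qquad Q(X)\gtrsim t\ell,\qquad \mu\gtrsim t\ell,\qquad \bar r\gtrsim t .
\]

\emph{Proof of \eqref{Qlow}.} If $R\le d/2$, then $\delta=R$, and $\cB\lesssim1$ by \eqref{key}. So \eqref{P1} gives $c\gtrsim\ell/t$, and $Q\gtrsim\ell(t+r^2/t)$. This implies the bound on $Q$.

If $R>d/2$, then $\delta=d-R\lesssim d-t$ by Markov's inequality. By \eqref{P1} and \eqref{key}, $c_-\lesssim\cB\lesssim1/\delta$. Thus $Q|_{r=d}\ge Q(X)-C$, and $Q\gtrsim\ell$ everywhere. We also have $\mu\gtrsim1/\delta$. This is clear unless $\delta\to0$, and in that case Lemma \ref{wall} and \eqref{P0} give $1/\delta\lesssim d\,\cB\le2\mu+C$. Hence $Q\ge\mu(1-r^2/d^2)\gtrsim\delta(x)/\delta$.

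Inserting the bound on $Q$ in \eqref{key} gives $\int\omega\,(r-t)^2/(t(r+t))\lesssim1/\ell$. This implies the last assertion.
\end{proof}

At an interior peak $x_n$, the functions $\psi(x_n+\beta y)/r_n$ are locally bounded above by $m+o(1)$. By Harnack's inequality, interior estimates and Lemma \ref{sym}(ii), a subsequence converges in $C^1_{\rm loc}(\R^2)$ to a translate of $\kappa V$, with $0<\kappa\le1$. Let $\kappa_*V$ be the limit at $X$. Then $m\to\kappa_*V(0)$, so $\kappa\le\kappa_*$ for every peak.

\begin{lemma}\label{one}
We have $\kappa_*=1$.
\end{lemma}

\begin{proof}
Fix $\eps>0$, and consider a component of $\Omega$ on which $\psi/r$ reaches $\eps$. By the blow-up just described, its mass tends to some $\kappa\le\kappa_*$. Its contribution to $\int(\omega_1+\frac72\omega_2)\psi/r$ tends to $\kappa^2/(4\pi)$. By compactness, the ratio of contribution to mass is at most $\kappa_*/(4\pi)+o(1)$, uniformly over these components. The other components contribute at most $\frac72\eps$ in total. Using \eqref{Qlow}, we obtain $\limsup\mathcal I/t\le\kappa_*/(4\pi)$. By \eqref{key}, it suffices to prove
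\begin{equation}\label{lower}
\liminf\Big(\cA+\frac{d-t}t\,\cB\Big)\ge\frac1{4\pi}.
\end{equation}

Suppose first that $d/t\to d'\in(1,\infty]$. Replace $U$ by $U(t\,\cdot)/\sqrt t$, which leaves $\cA$ and $\cB$ unchanged. By \eqref{Qlow} and \eqref{z2}, the rescaled vorticity tends to the unit mass at $(1,0)$. By Fatou's lemma, the left side of \eqref{lower} is at least the value of $\cA+(d'-1)\cB$ for the Green's function $G(\cdot,(1,0))$ of $\{0<r<d'\}$; the second term is absent if $d'=\infty$. This value is $1/(4\pi)$. Indeed, repeat the computation \eqref{rellich} with $s=1$ outside a small disc about the pole. The boundary of the disc contributes $1/(4\pi)$ in the limit.

Suppose next that $l=d-t\to0$. By Markov's inequality $l\gtrsim\delta$, so $l/\beta\to\infty$. In the variables $y=(d-r,z)/l$, the probability measures $\varrho/\int\varrho$ give $y_1$ the mean $1$. By \eqref{z2}, they converge to a probability measure $\nu$ on $\{y_1\ge0,\ y_2=0\}$ with mean at most $1$. Also $\int\varrho\to\sqrt d$. Lemma \ref{wall} and Jensen's inequality give
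\[
\liminf l\,\cB\ge\frac d\pi\Big(\int\frac{d\nu}{1+y_1}\Big)^2\ge\frac d{4\pi}.\qedhere
\]
\end{proof}

\begin{lemma}\label{nosat}
Eventually $\Omega\subset B_{3\beta}(X)$.
\end{lemma}

\begin{proof}
By Lemma \ref{one}, the mass outside $B_{3\beta}(X)$ is $o(1)$. Suppose that $x\in\Omega\setminus B_{3\beta}(X)$, and put $s=|x-X|$. The local convergence to $V$ forces $s/\beta\to\infty$. Let $\theta>0$ be a small constant.

Let $s\le\theta\delta$. For $x'\in B_{\delta/2}(X)$,
\[
G(x,x')-G(X,x')=\frac1{2\pi}\log\frac{|X-x'|}{|x-x'|}+O(1).
\]
On $B_{3\beta}(X)$ the logarithm is at most $C-\log(s/\beta)$. Elsewhere we bound it by $\log(1+s/|x-x'|)$ and use \eqref{bath}. The vorticity outside $B_{\delta/2}(X)$ contributes $O(\sqrt R)$ to $U(x)$. Next, $\Phi=Q/\sqrt r$ is a positive convex solution of $\Phi''=\frac3{4r^2}\Phi$, so $|\Phi'(R)|\lesssim\Phi(R)/\delta\lesssim\sqrt R\,\ell/\delta$. Altogether,
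\[
\frac{U(x)-\Phi(r)}{\sqrt R}\le C-\Big(\frac1{2\pi}-o(1)\Big)\log\frac s\beta+C\ell\,\frac s\delta .
\]
The function $s^{-1}\log(s/\beta)$ is decreasing in this range, so $\ell s/\delta\le2\theta\log(s/\beta)$. For small $\theta$ we conclude that $\psi(x)<0$.

Let $s\ge\theta\delta$. Then $\delta(x)\lesssim s$, so Lemma \ref{green}(i) and \eqref{bath} give
\[
u(x)\le Cr+o(1)\,r\log\big(2+\delta(x)/\beta\big)=o(1)\,r\big(\ell+\delta(x)/\delta\big).
\]
By \eqref{Qlow}, again $\psi(x)<0$. Both cases contradict $x\in\Omega$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Existence and parts (ii) and (iii) are in Proposition \ref{exist}. Suppose that uniqueness fails for every $\eps_0$. Then there is a sequence of even rings with $\beta\to0$ and $\beta c\to0$, none of which is the ring of Proposition \ref{exist}. By Lemmas \ref{one} and \ref{nosat}, their centers lie within $o(\beta)$ of the maximum points used above.

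From now on let $X=(R,0)$ be the center. It is eventually admissible, by Lemmas \ref{basic} and \ref{peaks}. The function $v=\psi(X+\beta\,\cdot)/R$ tends to $V$ in $C^1(\overline B_3)$ and solves \eqref{aux} with $p$ constant. Hence $v=v_X$ and $\mathbf F(X)=0$. This contradicts Proposition \ref{exist}.

Finally, let $x$ be a point in the core of any ring. By \eqref{ub}, $Q(x)\le u(x)\lesssim r\delta(x)/\beta$. If $c>0$, then $Q\ge cr^2/2$. If $c<0$, then $Q\ge|c|(d^2-r^2)/2$. In both cases $\beta|c|\lesssim1$.
\end{proof}

\section{Vortex Rings Outside a Ball}

In this section $D$ is of type (b). Every ring has $\mu\ge0$ and $c\ge0$, since its core is relatively compact. The computation of Lemma \ref{poh} with $Y=x$ gives
\begin{equation}\label{PE}
d\,\cB+\frac\mu2+\mathcal I=c\int\omega\Big(x\cdot\nabla q-\frac q2\Big)\le Cc\int r^2\omega .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm2}]
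By \eqref{PE}, $c>0$ is necessary. Existence is Proposition \ref{exist}. For uniqueness, take a sequence of rings with $\beta\to0$, $c=WL$ and $\operatorname{diam}\Omega\le A\beta$. Let $X=(R,Z)$ be the centers and put $\rho=|X|$. Constants may depend on $W$ and $A$.

\emph{Location.} On $\Omega$ we have $cq\le u\lesssim rL$ by Lemma \ref{basic}, so $R\lesssim1$ and $\int\omega_2\to0$. Since $\omega\lesssim\beta^{-2}$, half of the mass lies where $r\gtrsim R+\beta$. By the Cauchy--Schwarz inequality,
\[
\mathcal I\ge\beta^2\int r\omega_1^2\gtrsim R+\beta .
\]
Thus \eqref{PE} gives $R\gtrsim1/L$. Put $l=\max\{\rho-d,\beta\}$. If $l/R\to0$, then Lemma \ref{wall} and \eqref{PE} give $R/l\lesssim LR^2$. In any case, therefore, $\delta(X)\gtrsim1/L$.

The identity $\int\omega\psi_z=0$ reads
\[
c\int\omega\,q_z=-\iint\partial_zH(x,x')\,\omega(x)\omega(x').
\]
Suppose that $\rho\to\infty$. On the core, $q_z$ then has one sign and size $R^2\rho^{-4}$. The explicit formula gives $H\lesssim R^4\rho^{-6}$ on $B_{R/2}(X)^2$, so $|\nabla H|\lesssim R^3\rho^{-6}$ on the core. This contradicts the identity. Hence $\rho\lesssim1$.

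\emph{Reduction.} Since $\int\omega_1\to1$ and $|\Omega|\lesssim\beta^2$, we have $\max\psi/R\gtrsim1$. As in Section 4, $\psi(X+\beta\,\cdot)/R$ converges in $C^1_{\rm loc}$ to a translate of $\kappa V$. The bound on the diameter shows that the limit is $V$ and that $\Omega\subset B_{3\beta}(X)$. So the ring is given by $v_X$, and $\mathbf F(X)=0$. By Proposition \ref{exist}, it remains to prove that $Z=0$.

\emph{Symmetry.} Here $\eta\lesssim\beta L^2$, so Lemma \ref{reduced} gives $|\mathbf E|\le\beta^{1/2}$. Since $E_2$ is odd in $Z$, it also gives $|E_2|\le\beta^{1/2}|Z|$: use the Lipschitz bound if $|Z|\le\delta/2$, and the uniform bound otherwise. In the variables $(R,\rho)$, with $s=(\rho^2-d^2)/(dR)$,
\[
\cW=\frac R{4\pi}\Big(\log\frac{8R}{j_0\beta}-2\Big)-\frac R2g(s)-\frac c2R^2\Big(1-\frac{d^3}{\rho^3}\Big).
\]
If $Z\ne0$, then $\mathbf F(X)=0$ implies that both partial derivatives
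\begin{align*}
\cW_\rho&=\frac\rho d|g'(s)|-\frac{3cR^2d^3}{2\rho^4},\\
\cW_R&=\frac1{4\pi}\Big(\log\frac{8R}{j_0\beta}-1\Big)-\frac{g(s)+s|g'(s)|}2-cR\Big(1-\frac{d^3}{\rho^3}\Big)
\end{align*}
are $O(\beta^{1/2})$. The first gives $cR^2\lesssim|g'(s)|$, so
\[
cR(1-d^3/\rho^3)\lesssim cR^2s\lesssim s|g'(s)|\lesssim1 .
\]
Since $R,s\gtrsim1/L$, we get $\cW_R\ge L/(4\pi)-C\log L$. This is a contradiction.
\end{proof}

\section{Fast Vortex Rings}

In this section $D$ is of type (a) or (c), and $c=\sigma/\beta$. We use Ni's passage to $\R^5$ \cite{Ni} and a degree argument, as Amick and Turner \cite{AT} did without swirl. Put $w(x)=u(\beta x)/(c\beta^2r^2)$ and $\lambda=\mu/(c\beta^2)$. Regard $w$ as a function on $\R^4\times\R$, with $r$ the radius in $\R^4$. Then \eqref{ring} becomes
\begin{equation}\label{five}
-\Delta w=\phi_++\frac{\alpha\beta^2}\sigma\chi_{\{\phi>0\}}\ \text{ in }\{r<d/\beta\},\qquad \phi=w-\frac12-\frac\lambda{r^2},
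\end{equation}
with zero boundary values. The circulation is one when the integral of the right side against $r\,dr\,dz$ equals $1/\sigma$. For $\lambda>0$ the core stays away from the axis.

Let $\mathcal X$ be the space of continuous functions of $(r,|z|)$ with finite norm $\sup(1+|x|)|w|$. Let $\cN_5$ be the Newtonian potential in $\R^5$. The limit problem as $\beta\to0$ is
\begin{equation}\label{limit}
w=\mathcal T(\lambda,w):=\cN_5\phi_+ ,\qquad\lambda\ge0 .
\end{equation}
We put $\kappa(\lambda,w)=\int_\Pi r\phi_+$. On bounded subsets of $[0,\infty)\times\mathcal X$, the functions $\phi_+$ are uniformly bounded and supported in a fixed ball. So $\mathcal T$ is completely continuous and $\kappa$ is continuous. Nonzero solutions of \eqref{limit} have $\max w>1/2$.

\begin{lemma}\label{lim}
Consider the nonzero solutions of \eqref{limit}.
\begin{itemize}
\item[(i)] For $\lambda=0$ there is only one, $w_0$. It has $\kappa=\kappa_0$ and fixed point index $\pm1$.
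\item[(ii)] On any set of solutions, $\lambda$ is bounded if and only if $\kappa$ is bounded. In that case the set is relatively compact.
\item[(iii)] Every solution with sufficiently small $\lambda>0$ has $\kappa<\kappa_0$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) The moving plane argument of Lemma \ref{sym} applies in every direction of $\R^5$, so $w$ is radially decreasing (cf.\ \cite{F92}). With $\rho=|x|$, the radial equation gives
\[
w_0=\frac12+\frac{3a}{2|\sin a|}\,\frac{\sin\rho-\rho\cos\rho}{\rho^3}\quad(\rho\le a),\qquad w_0=\frac{a^3}{2\rho^3}\quad(\rho\ge a).
\]
Integration gives $\kappa=\kappa_0$. The derivative of $\mathcal T(0,\cdot)$ at $w_0$ is $\mathcal T'\varphi=\cN_5(\chi_{B_a}\varphi)$. Suppose that $\varphi=\mathcal T'\varphi$. Its spherical harmonic component of degree $j$ is a multiple of $\rho^{-3/2}J_{j+3/2}(\rho)$ in $B_a$ and of $\rho^{-j-3}$ outside. A nonzero component requires $J_{j+1/2}(a)=0$, that is, $j=1$. Evenness in $z$ excludes this degree. So $I-\mathcal T'$ is invertible.

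(ii) A solution with $\lambda>0$ corresponds to a ring in $\Pi$ with $\alpha=0$, $c=1$ and $\beta=1/\kappa$. If $\kappa\to\infty$, Theorem \ref{thm1} and Proposition \ref{exist} give $\mu\ge R\ge\beta$, so $\lambda=\mu/\beta^2\to\infty$.

Conversely, let $\kappa$ be bounded. The proof of Lemma \ref{basic}, with $\alpha=0$ and $\beta=1$, gives $w\le C\log(1+r)/r$. Since $w>\frac12+\lambda/r^2$ on the core, $\lambda$ is bounded, and so is $r$ on the core. By Lemma \ref{sym}(i), $\int r\phi_+\,dr\le\kappa/(2|z|)$. As $\phi_+$ is bounded, $w\to0$ uniformly as $|z|\to\infty$. The cores therefore lie in a fixed ball. So the set is bounded in $\mathcal X$, and hence relatively compact.

(iii) By (i) and (ii), $\varphi=w-w_0\to0$ in $\mathcal X$ as $\lambda\to0$. Write
\[
\phi_+-(w_0-\tfrac12)_+=\theta\varphi-\gamma,\qquad\gamma=\min\{(w_0-\tfrac12)_+,\lambda/r^2\}.
\]
Here $0\le\theta\le\chi_{B_{2a}}$, and $\theta\to\chi_{B_a}$ in measure. Thus $\varphi-\cN_5(\theta\varphi)=-\cN_5\gamma$. On the functions of $(r,|z|)$ in $L^4(B_{2a})$, the operator on the left converges in norm to the invertible operator $I-\mathcal T'$. Since $r^{-2}\in L^p_{\rm loc}(\R^5)$ for $p<2$, the Hardy--Littlewood--Sobolev inequality gives
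\[
\|\varphi\|_{L^4(B_{2a})}\lesssim\|\gamma\|_{L^{20/13}}\lesssim\lambda .
\]
The measure $r\,dr\,dz$ is a constant multiple of $r^{-2}dx$ on $\R^5$, so H\"older's inequality gives $\int_\Pi r\theta|\varphi|\lesssim\lambda$. On the other hand, $\int_\Pi r\gamma\gtrsim\lambda\log(1/\lambda)$. Hence $\kappa<\kappa_0$ for small $\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
For any $\lambda_2>0$, Lemma \ref{lim} provides $N$ such that
\[
\mathcal O=\{w\in\mathcal X:\|w\|<N,\ \sup w>1/4\}
\]
contains all nonzero solutions of \eqref{limit} with $\lambda\le\lambda_2$. The degree of $I-\mathcal T(\lambda,\cdot)$ on $\mathcal O$ is then $\pm1$. Fix a small $\lambda_1>0$ as in Lemma \ref{lim}(iii). Let $\kappa_1<\kappa_0$ be the largest value of $\kappa$ on the solutions with $\lambda=\lambda_1$, and put $\sigma_1=1/\kappa_1$.

Let $\sigma<\sigma_1$. By Lemma \ref{lim}, we can choose $\lambda_2>\lambda_1$ so that $\kappa>1/\sigma$ on all nonzero solutions with $\lambda=\lambda_2$. If $\sigma>1/\kappa_0$, we can also choose $\lambda_0\in(0,\lambda_1)$ with the same property.

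In \eqref{five} replace $\chi_{\{\phi>0\}}$ by $\min\{1,k\phi_+\}$, where $k\in\mathbb N$. Apply the Green operator of $\{r<d/\beta\}$ and extend by zero. This defines a completely continuous map on $[0,\lambda_2]\times\overline{\mathcal O}$. On the sources in question, the Green operator differs from $\cN_5$ by $O(\min\{\beta^3,|x|^{-3}\})$, by the maximum principle. So the map converges to $\mathcal T$ uniformly as $\beta\to0$, and uniformly in $k$.

For small $\beta$, therefore, the new map has no fixed point on $\partial\mathcal O$, and its degree is $\pm1$. Its fixed points are close to those of $\mathcal T$. Hence the integral of their source against $r\,dr\,dz$ is less than $1/\sigma$ for $\lambda$ in a fixed neighborhood of $\lambda_1$. It is greater than $1/\sigma$ at $\lambda_2$, and at $\lambda_0$ when that is defined.

By the Leray--Schauder continuation principle \cite{LS}, over any compact interval of $\lambda$ the fixed points contain a connected set that reaches both end points. So the integral equals $1/\sigma$ at a fixed point with $\lambda\in(\lambda_1,\lambda_2)$. If $\sigma>1/\kappa_0$, it does so also at one with $\lambda\in(\lambda_0,\lambda_1)$.

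Now let $k\to\infty$. A subsequence of these fixed points converges, and $\min\{1,k\phi_+\}$ has a weak limit that equals $1$ on $\{\phi>0\}$ and $0$ on $\{\phi<0\}$. Almost everywhere on $\{\phi=0\}$ we have $\Delta w=\Delta\phi=0$, so the source vanishes there. The limit thus solves \eqref{five} and gives a ring of speed $\sigma/\beta$. If $\sigma>1/\kappa_0$, the two rings are even in $z$ and have different flux constants. They are therefore not translates of each other.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Abe} K. Abe, Existence of vortex rings in Beltrami flows, \emph{Comm. Math. Phys.} 391 (2022), 873--899.

\bibitem{AF} C. J. Amick and L. E. Fraenkel, The uniqueness of Hill's spherical vortex, \emph{Arch. Rational Mech. Anal.} 92 (1986), 91--119.

\bibitem{AT} C. J. Amick and R. E. L. Turner, A global branch of steady vortex rings, \emph{J. Reine Angew. Math.} 384 (1988), 1--23.

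\bibitem{CF} L. A. Caffarelli and A. Friedman, Asymptotic estimates for the plasma problem, \emph{Duke Math. J.} 47 (1980), 705--742.

\bibitem{CLQZZ} D. Cao, S. Lai, G. Qin, W. Zhan and C. Zou, Uniqueness and stability of steady vortex rings for 3D incompressible Euler equation, arXiv:2206.10165.

\bibitem{CPY} D. Cao, S. Peng and S. Yan, Multiplicity of solutions for the plasma problem in two dimensions, \emph{Adv. Math.} 225 (2010), 2741--2785.

\bibitem{CQYZZ} D. Cao, G. Qin, W. Yu, W. Zhan and C. Zou, Existence, uniqueness and stability of steady vortex rings of small cross-section, arXiv:2201.08232.

\bibitem{CWZ0} D. Cao, J. Wan and W. Zhan, Desingularization of vortex rings in 3 dimensional Euler flows, \emph{J. Differential Equations} 270 (2021), 1258--1297.

\bibitem{CWZ} D. Cao, J. Wan and W. Zhan, Desingularization of vortex rings in 3 dimensional Euler flows: with swirl, arXiv:1909.00355.

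\bibitem{CZ} D. Cao and W. Zhan, On the steady axisymmetric vortex rings for 3-D incompressible Euler flows, arXiv:2009.13210.

\bibitem{CL} W. Chen and C. Li, Classification of solutions of some nonlinear elliptic equations, \emph{Duke Math. J.} 63 (1991), 615--622.

\bibitem{DV} S. de Valeriola and J. Van Schaftingen, Desingularization of vortex rings and shallow water vortices by a semilinear elliptic problem, \emph{Arch. Ration. Mech. Anal.} 210 (2013), 409--450.

\bibitem{F70} L. E. Fraenkel, On steady vortex rings of small cross-section in an ideal fluid, \emph{Proc. Roy. Soc. London A} 316 (1970), 29--62.

\bibitem{F92} L. E. Fraenkel, On steady vortex rings with swirl and a Sobolev inequality, in \emph{Progress in Partial Differential Equations: Calculus of Variations, Applications}, Longman, 1992.

\bibitem{H} W. M. Hicks, Researches in vortex motion, Part III, \emph{Philos. Trans. Roy. Soc. London A} 192 (1899), 33--99.

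\bibitem{LS} J. Leray and J. Schauder, Topologie et \'equations fonctionnelles, \emph{Ann. Sci. \'Ecole Norm. Sup.} 51 (1934), 45--78.

\bibitem{M} H. K. Moffatt, The degree of knottedness of tangled vortex lines, \emph{J. Fluid Mech.} 35 (1969), 117--129.

\bibitem{Ni} W.-M. Ni, On the existence of global vortex rings, \emph{J. Analyse Math.} 37 (1980), 208--247.

\bibitem{QZ} G. Qin and W. Zhan, Global continuation of Norbury vortex rings, arXiv:2611.39903.

\bibitem{RS} R.-O. Radu and N. Stevenson, Smooth and swirling steady vortex rings near the Hill--Norbury family, arXiv:2609.22513.

\bibitem{S} P. G. Saffman, \emph{Vortex Dynamics}, Cambridge University Press, 1992.

\bibitem{T} B. Turkington, Vortex rings with swirl: axisymmetric solutions of the Euler equations with nonzero helicity, \emph{SIAM J. Math. Anal.} 20 (1989), 57--73.

\end{thebibliography}

\end{document}
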